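\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,esint,times}
\usepackage[left=3.3cm,right=3.3cm,top=4cm,bottom=3.5cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\M}{\mathbb{R}^{N\times n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Leb}{\mathscr{L}^{n}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Partial regularity for BV minimizers by mollification}
\author{Claude}
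\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\eps$-regularity theorem of Gmeineder and Kristensen for $\BV$ minimizers of strongly quasiconvex integrals of linear growth, including the $\CC^{2,\alpha}$ estimate. The minimizer is compared with its own mollification instead of a solution of the linearized system. No boundary value problem is solved, and the only result on elliptic systems that we use is the interior Schauder estimate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of minimizers of variational integrals of linear growth. Let $\Omega\subset\Rn$ be bounded and open, and let $F\colon\M\to\R$ be a Lipschitz integrand. For $u\in\BV(\Omega,\RN)$ with derivative $Du=\nabla u\,\Leb+D^{s}u$ one puts
\[
\int_{\Omega}F(Du)=\int_{\Omega}F(\nabla u)\dd x+\int_{\Omega}F^{\infty}\Bigl(\frac{\mathrm{d}D^{s}u}{\mathrm{d}|D^{s}u|}\Bigr)\dd|D^{s}u|,
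\qquad
F^{\infty}(z)=\limsup_{t\to\infty}\frac{F(tz)}{t}.
\]
We call $u$ a \emph{minimizer} if
\begin{equation}\label{min}
\int_{\Omega}F(Du)\leq\int_{\Omega}F(Du+D\varphi)
\end{equation}
for every $\varphi\in\BV(\Omega,\RN)$ with compact support in $\Omega$. See \cite{KR,GK} for the origin of this functional and the existence of minimizers.

A continuous integrand $G$ is \emph{quasiconvex} if $\int_{\Rn}(G(z+\nabla\psi)-G(z))\dd x\geq0$ for all $z\in\M$ and $\psi\in\CC_{c}^{\infty}(\Rn,\RN)$. Both strong quasiconvexity and the excess are measured with the reference integrand
\[
E(z)=\sqrt{1+|z|^{2}}-1.
\]
We write $(Du)_{B}=Du(B)/\Leb(B)$, and $Du-z$ stands for $Du-z\Leb$. Our purpose is to give a simple proof of the following theorem of \textsc{Gmeineder \& Kristensen} \cite[Theorem 1.1]{GK}.

\begin{theorem}\label{thm:main}
Assume that, for some $\ell,L>0$, the integrand $F\colon\M\to\R$ satisfies
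\begin{itemize}
\item[(H0)] $F\in\CC^{2,1}_{\loc}(\M)$,
\item[(H1)] $|F(z)|\leq L(|z|+1)$ for all $z\in\M$,
\item[(H2)] $F-\ell E$ is quasiconvex.
\end{itemize}
To every $m>0$ there corresponds an $\eps_{m}>0$ such that the following holds. Let $u\in\BV(\Omega,\RN)$ be a minimizer and let $B=B_{r}(x_{0})\subset\Omega$ satisfy
\begin{equation}\label{small}
|(Du)_{B}|<m,\qquad\fint_{B}E\bigl(Du-(Du)_{B}\bigr)<\eps_{m}.
\end{equation}
Then, for every $\alpha\in(0,1)$, the map $u$ is of class $\CC^{2,\alpha}$ on $B_{r/2}(x_{0})$ and
\begin{equation}\label{est}
\sup_{\substack{x,y\in B_{r/2}(x_{0})\\x\neq y}}\frac{|\nabla^{2}u(x)-\nabla^{2}u(y)|^{2}}{|x-y|^{2\alpha}}
\leq\frac{c_{\alpha}}{r^{n+2+2\alpha}}\int_{B}E\bigl(Du-(Du)_{B}\bigr).
\end{equation}
Here $\eps_{m}$ depends only on $n$, $N$, $m$, $\ell/L$ and $F''$, and $c_{\alpha}$ depends in addition on $\alpha$. Consequently, for every minimizer $u$ there is an open set $\Omega_{u}\subset\Omega$ with $\Leb(\Omega\setminus\Omega_{u})=0$ on which $u$ is $\CC^{2,\alpha}_{\loc}$ for all $\alpha\in(0,1)$.
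\end{theorem}

Since the work of \textsc{Evans} \cite{Evans}, proofs of such results have usually had two halves. A Caccioppoli inequality bounds the excess of $Du$ by the distance of $u$ from an affine map. A linearization argument then shows that this distance improves on a smaller ball. It does so by comparing $u$ with a solution of the linearized system, obtained as a blow-up limit \cite{Evans,AF,CFM} or from a harmonic approximation lemma.

For linear growth the second half is the difficult one. In \cite{GK} the comparison map solves a Dirichlet problem with the boundary values of $u$. This calls for a choice of spheres on which $u$ has bounded variation, fractional Sobolev embeddings that differ for $n=2$ and $n\geq3$, $\WW^{1,p}$ and $\WW^{2,p}$ estimates up to the boundary, and a duality argument with a truncated right-hand side. \textsc{Franceschini} \cite{Fr} and \textsc{Gmeineder \& Kristensen} \cite{GK2} found other ways to choose the spheres, in more general settings, but kept the Dirichlet problem. The duality argument was developed for superlinear growth by \textsc{B\"arlin, Gmeineder, Irving \& Kristensen} \cite{BGIK}. The recent work of \textsc{Irving, Li \& Rai\c{t}\u{a}} \cite{ILR} treats constant rank operators and $\CC^{2}$ integrands. It uses the method of $A$-harmonic approximation, supported by an $\LL^{2}$ solvability result and a Poincar\'e--Sobolev inequality for $E$.

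We show that no harmonic comparison map is needed. Suppose that $\fint_{B_{1}}E(Du-z)\leq\eps^{2}$. Then $v(x)=u(x)-zx$ solves the linearized system up to the divergence of a measure of mass $O(\eps^{2})$. Mollify $v$ at a small fixed scale $\delta$. The error now has size $O(\delta^{-n-1}\eps^{2})$ in $\CC^{1}$, which is $O(\eps)$ once $\eps\leq\delta^{n+1}$. The Schauder estimate therefore bounds the gradient of the mollification $v_{\delta}$ in $\CC^{0,1/2}$ by $c\eps$, \emph{with $c$ independent of $\delta$}. On the other hand, Jensen's inequality gives $\int E(v-v_{\delta})\leq c\delta\eps^{2}$. Hence the tangent plane of $v_{\delta}$ can be inserted directly into the Caccioppoli inequality, and the excess decays. This is Proposition~\ref{prop:decay}, which takes the place of the whole linearization argument.

Smoothing has a long history in regularity theory; see \textsc{De Giorgi} \cite{DG} and \textsc{Schoen \& Simon} \cite{SS} for minimal surfaces, and \textsc{Trudinger} \cite{Tr} for Schauder estimates. Closest to our argument is the method of \textsc{Anzellotti \& Giaquinta} \cite{AG} for convex functionals, developed further by \textsc{Schmidt} \cite{Sch} and \textsc{Gmeineder} \cite{Gm}. The idea of comparing a $\BV$ minimizer with its mollification comes from there, as do estimates of the type in Lemma~\ref{lem:moll}. In those works the return from the mollification to the minimizer relies on Jensen's inequality for $F$, and so on convexity. Here Jensen's inequality is applied only to $E$, and the return is made through the Caccioppoli inequality. The remaining steps are standard. We follow \textsc{Evans} \cite{Evans}, \textsc{Widman} \cite{Wid} and \cite{GK} for the Caccioppoli inequality, and \textsc{Campanato} \cite{Camp} for the passage from decay to H\"older continuity.

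\begin{remark}
Beyond basic real analysis and measure theory we quote two textbook facts: quasiconvex integrands are rank-one convex, and the interior Schauder estimate holds. The latter is also used in \cite{GK}, to reach $\CC^{2,\alpha}$. We need no traces, Sobolev embeddings or global elliptic estimates, and all dimensions are treated alike. Alberti's rank-one theorem and the area-strict continuity theorem of \cite{KR} are not needed either, since the elementary Lemma~\ref{lem:usc} suffices.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains two lemmas on mollification and the statement of the Schauder estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:ext} we record what the same proof gives for less smooth integrands.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functions of measures}
We use the notation of \cite{AFP}, and $B_{r}=B_{r}(0)$. If $H\colon\M\to\R$ is Lipschitz, then $H^{\infty}$ is Lipschitz and positively $1$-homogeneous. For a bounded $\M$-valued Radon measure $\mu=\mu^{a}\Leb+\mu^{s}$ we define the measure
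\[
H(\mu)=H(\mu^{a})\,\Leb+H^{\infty}\Bigl(\frac{\mathrm{d}\mu^{s}}{\mathrm{d}|\mu^{s}|}\Bigr)|\mu^{s}|.
\]
In particular $E(\mu)=E(\mu^{a})\Leb+|\mu^{s}|$, and $|H|\leq cE$ implies $|H(\mu)|\leq cE(\mu)$. We fix a standard mollifier $\rho\geq0$ supported in $B_{1}$, put $\rho_{\delta}=\delta^{-n}\rho(\cdot/\delta)$, and write $\mu_{\delta}=\rho_{\delta}*\mu$ for measures and maps alike.

\subsection{The reference integrand and mollification}
We use $E$ on vectors as well as on matrices. It is convex, $1$-Lipschitz and an increasing function of the norm. From $E(z)=|z|^{2}/(1+\sqrt{1+|z|^{2}})$ and convexity we get, for $t\geq0$,
\begin{equation}\label{E}
\begin{gathered}
\tfrac13\min\{|z|,|z|^{2}\}\leq E(z)\leq\min\{|z|,|z|^{2}\},\\
E(tz)\leq\max\{t,t^{2}\}E(z),\qquad E(y+z)\leq2E(y)+2E(z).
\end{gathered}
\end{equation}
For $0<\eps\leq1$ the first line gives $|z|\leq\eps+3E(z)/\eps$. Thus on any ball $B$,
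\begin{equation}\label{L1}
\fint_{B}E(\mu)\leq\eps^{2}\quad\Longrightarrow\quad\fint_{B}|\mu|\leq4\eps .
\end{equation}

\begin{lemma}\label{lem:moll}
If $v\in\BV(B_{1},\RN)$ and $0<\delta\leq\frac14$, then
\[
\int_{B_{3/4}}E(\nabla v_{\delta})\dd x\leq\int_{B_{1}}E(Dv)
\qquad\text{and}\qquad
\int_{B_{1/2}}E(v-v_{\delta})\dd x\leq\delta\int_{B_{1}}E(Dv).
\]
\end{lemma}

\begin{proof}
Since $E$ is $1$-Lipschitz and convex, $E(\nabla v_{\delta})\leq E((\nabla v)_{\delta})+|D^{s}v|_{\delta}\leq(E(Dv))_{\delta}$. Integration gives the first inequality.

If $v$ is smooth on $B_{3/4}$ and $x\in B_{1/2}$, then $v(x)-v_{\delta}(x)=\int\!\int_{0}^{1}\nabla v(x-ty)y\,\rho_{\delta}(y)\dd t\dd y$. Here $|y|\leq\delta$, so Jensen's inequality and \eqref{E} give
\[
\int_{B_{1/2}}E(v-v_{\delta})\dd x
\leq\delta\int\!\int_{0}^{1}\!\int_{B_{1/2}}E(\nabla v(x-ty))\rho_{\delta}(y)\dd x\dd t\dd y
\leq\delta\int_{B_{3/4}}E(\nabla v)\dd x.
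\]
For general $v$, apply this to $v_{\tau}$, use the first inequality and let $\tau\searrow0$.
\end{proof}

The next lemma will allow us to test quasiconvexity with $\BV$ maps.

\begin{lemma}\label{lem:usc}
Let $H\colon\M\to\R$ be Lipschitz with $H(0)=0$, and let $\mu$ be a bounded $\M$-valued Radon measure on $\Rn$. Then $\limsup_{\delta\searrow0}\int H(\mu_{\delta})\dd x\leq\int H(\mu)$.
\end{lemma}

\begin{proof}
Put $a=\mu^{a}$ and $\nu=|\mu^{s}|$. As $a_{\delta}\to a$ in $\LL^{1}$, it is enough to show that
\[
\limsup_{\delta\searrow0}\int H\bigl(a+(p\nu)_{\delta}\bigr)\dd x\leq\int H(a)\dd x+\int H^{\infty}(p)\dd\nu
\qquad\text{for all }p\in\LL^{1}(\nu,\M).
\]
Both sides are Lipschitz functions of $p\in\LL^{1}(\nu,\M)$. Since $\nu$ is singular and inner regular, we may thus assume that $p=\sum_{i}p_{i}\mathbf{1}_{K_{i}}$ for finitely many disjoint compact $\Leb$-null sets $K_{i}$.

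For small $\delta$ the $\delta$-neighbourhoods $U_{i}$ of the $K_{i}$ are disjoint, and $(p\nu)_{\delta}$ vanishes outside their union. On $U_{i}$ it equals $t_{i}p_{i}$, where $t_{i}=(\mathbf{1}_{K_{i}}\nu)_{\delta}\geq0$ has integral $\nu(K_{i})$. Given $\kappa>0$, the definition of $H^{\infty}$ and the Lipschitz bound provide a $C$ such that
\[
H(y+tp_{i})\leq H(y)+t\bigl(H^{\infty}(p_{i})+\kappa\bigr)+C(1+|y|)\qquad\text{for all }y,\ i\text{ and }t\geq0.
\]
Take $y=a(x)$, $t=t_{i}(x)$, integrate over $U_{i}$ and sum over $i$. The last term disappears as $\delta\searrow0$, because $\Leb(U_{i})\to0$. Then let $\kappa\searrow0$.
\end{proof}

\subsection{The Schauder estimate for Legendre--Hadamard systems}
We identify bilinear forms on $\M$ with linear maps of $\M$, and take divergences row by row. H\"older norms include the supremum norm.

\begin{lemma}\label{lem:schauder}
Let $0<\gamma<1$, $0<s<t\leq1$ and $\Lambda\geq1$. Let $A$ be a field of bilinear forms on $\M$ with $\|A\|_{\CC^{0,\gamma}(B_{t})}\leq\Lambda$ and $A(x)[\xi,\xi]\geq\Lambda^{-1}|\xi|^{2}$ for all $x\in B_{t}$ and all $\xi$ of rank one. If $g\in\CC^{0,\gamma}(B_{t},\M)$ and $w\in\WW^{1,2}(B_{t},\RN)$ satisfy $\di(A\nabla w)=\di g$ in $B_{t}$, then
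\[
\|\nabla w\|_{\CC^{0,\gamma}(B_{s})}\leq C\bigl(\|w\|_{\LL^{2}(B_{t})}+\|g\|_{\CC^{0,\gamma}(B_{t})}\bigr),
\qquad C=C(n,N,\gamma,\Lambda,s,t).
\]
\end{lemma}

This is classical; see \cite[Chapter III]{Gia} or \cite[Chapters 4 and 5]{GM}. It is often stated with $\|\nabla w\|_{\LL^{2}}$ on the right. The form above then follows from the linear Caccioppoli inequality, found in the same places.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has four steps. Throughout, $u$ is a minimizer and $m>0$ is fixed. The letter $c$ denotes positive constants that depend only on $n$, $N$, $m$, $\ell/L$ and an upper bound for the $\CC^{0,1}$ norm of $F''/L$ on $\{|z|\leq m+3\}$. (We shall see that the oscillation of $F'$, which is positive and determined by $F''$, is at most $2\sqrt{nN}L$. So this bound can be expressed through $F''$ alone.) Dividing $F$ by $L$, we assume $L=1$. The rescaling $u\mapsto u(x+r\,\cdot)/r$ preserves minimality and averages of functions of $Du$, so we may normalize any ball.

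\subsection{Shifted integrands}
For $z\in\M$ let $F_{z}(y)=F(z+y)-F(z)-F'(z)[y]$, and define $E_{z}$ in the same way.

\begin{lemma}\label{lem:shift}
The derivative $F'$ is bounded. If $|z|\leq m+2$, then
\begin{gather}
|F_{z}(y)|\leq cE(y),\qquad|F''(z)y-F_{z}'(y)|\leq cE(y)\qquad\text{for all }y\in\M,\label{upper}\\
|\xi|^{2}\leq cF''(z)[\xi,\xi]\qquad\text{for all }\xi\text{ of rank one},\label{LH}\\
\int E(D\varphi)\leq c\int F_{z}(D\varphi)\qquad\text{for all compactly supported }\varphi\in\BV(\Rn,\RN).\label{qc}
\end{gather}
\end{lemma}

\begin{proof}
By (H2), $F-\ell E$ is rank-one convex \cite[Chapter 5]{Dac}, and hence so is $F$. Thus $F$ is convex along coordinate lines, and (H1) bounds each partial derivative by $L$. The left-hand sides in \eqref{upper} are therefore at most $c|y|$ for $|y|\geq1$. For $|y|\leq1$ they are at most $c|y|^{2}$ by Taylor's formula. This proves \eqref{upper}.

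Direct computation gives $E''(z)[y,y]\geq(1+|z|^{2})^{-3/2}|y|^{2}$ for all $y$ and $z$. Together with the rank-one convexity of $F-\ell E$ this yields \eqref{LH}. It also yields $|y|^{2}\leq cE_{z}(y)$ for $|y|\leq1$, and then $|y|\leq cE_{z}(y)$ for $|y|\geq1$ by convexity. Hence $E\leq c\ell E_{z}$. With this $c$ put $H=cF_{z}-E\geq c(F_{z}-\ell E_{z})$. By (H2) we have $\int H(\nabla\varphi_{\delta})\dd x\geq0$, so Lemma~\ref{lem:usc} gives $\int H(D\varphi)\geq0$. This is \eqref{qc}, because $E(ty)/t\to|y|$ and so $H^{\infty}=cF_{z}^{\infty}-|\cdot|$.
\end{proof}

Minimality will be used in two ways. First, a variation $\varphi\in\CC_{c}^{\infty}(\Omega,\RN)$ does not change $D^{s}u$. As $F'$ is bounded, we may differentiate $t\mapsto\int_{\Omega}F(\nabla u+t\nabla\varphi)\dd x$ at its minimum $t=0$ and obtain
\begin{equation}\label{EL}
\di F'(\nabla u)=0\qquad\text{in }\Omega.
\end{equation}
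Second, let $a$ be affine with $\nabla a=z$. Then $v=u-a$ is a minimizer for $F_{z}$. Indeed, $F_{z}(Dv)=F(Du)-F(z)\Leb-F'(z)[Dv]$ as measures, and $D\varphi(\Omega)=0$ for the variations in \eqref{min}.

\subsection{The Caccioppoli inequality}

\begin{proposition}\label{prop:cacc}
If $B_{2r}(x)\subset\Omega$ and $a$ is affine with $|\nabla a|\leq m+2$, then
\[
\fint_{B_{r}(x)}E(Du-\nabla a)\leq c\fint_{B_{2r}(x)}E\Bigl(\frac{u-a}{r}\Bigr)\dd y.
\]
\end{proposition}

\begin{proof}
Assume $x=0$ and $r=1$. Put $z=\nabla a$, $v=u-a$, $e(s)=\int_{B_{s}}E(Dv)$ and $I=\int_{B_{2}}E(v)\dd y$. Given $0<s<t<2$, let $S=B_{t}\setminus B_{s}$ and choose $\eta\in\CC_{c}^{\infty}(B_{t},[0,1])$ with $\eta=1$ on $B_{s}$ and $|\nabla\eta|\leq2/(t-s)$. We use \eqref{qc} with $\varphi=\eta v$, and then compare $v$ with $v-\eta v$, which vanishes on $B_{s}$:
\begin{align*}
c^{-1}e(s)&\leq\int_{B_{s}}F_{z}(Dv)+\int_{S}F_{z}(D(\eta v))\\
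&\leq\int_{S}F_{z}(D(v-\eta v))-\int_{S}F_{z}(Dv)+\int_{S}F_{z}(D(\eta v)).
\end{align*}
The product rule, \eqref{upper} and \eqref{E} now give $e(s)\leq c\,(e(t)-e(s))+c\,(t-s)^{-2}I$. Adding $c\,e(s)$ to both sides we find
\[
e(s)\leq\tau^{4}e(t)+(t-s)^{-2}I,\qquad\text{where }\tau=\Bigl(\frac{c}{c+1}\Bigr)^{1/4}<1.
\]
Choose $t$ so that $2-t=\tau(2-s)$, and multiply by $(2-s)^{2}$. The finite number $Q=\sup_{0<s<2}(2-s)^{2}e(s)$ then satisfies $Q\leq\tau^{2}Q+(1-\tau)^{-2}I$. Hence $e(1)\leq Q\leq cI$.
\end{proof}

\subsection{Excess decay by mollification}
For $B_{r}(x)\subset\Omega$ and $z\in\M$ put
\[
\Phi(x,r,z)=\fint_{B_{r}(x)}E(Du-z).
\]

\begin{proposition}\label{prop:decay}
There are $\sigma\in(0,\frac18]$, $\bar\eps\in(0,1]$ and $\bar c>0$, with the same dependence as $c$, such that the following holds. If $|z|\leq m+1$, $0<\eps\leq\bar\eps$ and $\Phi(x,r,z)\leq\eps^{2}$, then there is a $z'\in\M$ with
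\[
|z'-z|\leq\bar c\,\eps\qquad\text{and}\qquad\Phi(x,\sigma r,z')\leq(\eps/2)^{2}.
\]
\end{proposition}

\begin{proof}
Assume $B_{r}(x)=B_{1}$. Let $\sigma\in(0,\frac18]$, to be fixed at the end, put $\delta=\sigma^{n+3}$, and suppose that $\eps\leq\delta^{n+1}$. The constants in this proof are independent of $\sigma$ and $\eps$. Put $v(y)=u(y)-zy$ and $A=F''(z)$, and consider the measure
\[
f=A\,Dv-F_{z}'(\nabla v)\Leb .
\]
By \eqref{EL} we have $\di(A\,Dv)=\di f$. By \eqref{upper} and the bound on $A$ we have $|f|\leq cE(Dv)$. The hypothesis and \eqref{L1} therefore give
\[
|f|(B_{1})\leq c\eps^{2},\qquad|Dv|(B_{1})\leq c\eps .
\]

Let $w=v_{\delta}$. Since $A$ is constant, $\di(A\nabla w)=\di f_{\delta}$ in $B_{1/2}$. Moreover,
\begin{equation}\label{error}
\|f_{\delta}\|_{\CC^{1}(B_{1/2})}\leq c\delta^{-n-1}|f|(B_{1})\leq c\eps,
\qquad
\sup_{B_{1/2}}|\nabla w|\leq c\delta^{-n}|Dv|(B_{1})\leq c.
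\end{equation}
The second bound implies $|\nabla w|^{2}\leq cE(\nabla w)$ on $B_{1/2}$, so $\|\nabla w\|_{\LL^{2}(B_{1/2})}\leq c\eps$ by Lemma~\ref{lem:moll}. In view of \eqref{LH} we can apply Lemma~\ref{lem:schauder} to $w$ minus its mean over $B_{1/2}$. With Poincar\'e's inequality we obtain
\begin{equation}\label{smooth}
\|\nabla w\|_{\CC^{0,1/2}(B_{1/4})}\leq\bar c\,\eps .
\end{equation}

Put $b(y)=w(0)+\nabla w(0)y$ and $z'=z+\nabla w(0)$. By \eqref{smooth} we have $|z'-z|\leq\bar c\,\eps$, and $|w-b|\leq c\eps\sigma^{3/2}$ on $B_{2\sigma}$. Suppose also that $\bar c\,\eps\leq1$, so that $|z'|\leq m+2$. Proposition~\ref{prop:cacc} with $a(y)=zy+b(y)$, followed by \eqref{E} and Lemma~\ref{lem:moll}, gives
\begin{equation}\label{decay}
\begin{aligned}
\Phi(0,\sigma,z')&\leq c\fint_{B_{2\sigma}}E\Bigl(\frac{v-b}{\sigma}\Bigr)\dd y
\leq\frac{c}{\sigma^{n+2}}\int_{B_{1/2}}E(v-w)\dd y+\frac{c}{\sigma^{2}}\sup_{B_{2\sigma}}|w-b|^{2}\\
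&\leq c\Bigl(\frac{\delta}{\sigma^{n+2}}+\sigma\Bigr)\eps^{2}=2c\sigma\eps^{2}.
\end{aligned}
\end{equation}
It remains to fix $\sigma$ with $2c\sigma\leq\frac14$ and to take $\bar\eps=\min\{\delta^{n+1},1/\bar c\}$.
\end{proof}

\subsection{Iteration and higher regularity}
Now that $\sigma$ is fixed, $c$ may depend on it. Define $\beta\in(0,1)$ by $\sigma^{\beta}=\frac12$, and put
\[
\eps_{*}=2^{-n}\min\{\bar\eps,1/(2\bar c)\}.
\]

\begin{proposition}\label{prop:holder}
Let $B_{1}\subset\Omega$, $|z_{0}|\leq m$, $0<\eps\leq\eps_{*}$ and $\Phi(0,1,z_{0})\leq\eps^{2}$. Then $u$ is $\CC^{1,\beta}$ on $B_{3/4}$, with
\[
\sup_{B_{3/4}}|\nabla u|\leq m+1\qquad\text{and}\qquad\|\nabla u-z_{0}\|_{\CC^{0,\beta}(B_{3/4})}\leq c\eps .
\]
\end{proposition}

\begin{proof}
Fix $x\in B_{3/4}$ and let $r_{k}=\sigma^{k}/4$. Then $\Phi(x,r_{0},z_{0})\leq(2^{n}\eps)^{2}$. Proposition~\ref{prop:decay} inductively provides matrices $z_{k}$ with
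\[
\Phi(x,r_{k},z_{k})\leq(2^{n-k}\eps)^{2},\qquad|z_{k+1}-z_{k}|\leq\bar c\,2^{n-k}\eps .
\]
The induction never stops, since $|z_{k}-z_{0}|\leq2^{n+1}\bar c\,\eps\leq1$. The $z_{k}$ converge to a matrix $\zeta(x)$ with $|\zeta(x)|\leq m+1$ and $|\zeta(x)-z_{k}|\leq c2^{-k}\eps$ for all $k\geq0$. Choosing $k$ with $r_{k+1}<r\leq r_{k}$ and using \eqref{L1}, we get
\begin{equation}\label{camp}
\fint_{B_{r}(x)}|Du-\zeta(x)|\leq c\eps r^{\beta}\qquad\text{for }x\in B_{3/4},\ 0<r\leq\tfrac14 .
\end{equation}

Let $x,y\in B_{3/4}$ and $d=|x-y|>0$. If $d\leq\frac18$, then \eqref{camp} on the balls $B_{d}(x)\subset B_{2d}(y)$ gives $|\zeta(x)-\zeta(y)|\leq c\eps d^{\beta}$. If $d>\frac18$, the same bound follows from $|\zeta-z_{0}|\leq c\eps$. Finally, \eqref{camp} shows that the mollified gradients $\nabla u_{r}$ converge uniformly to $\zeta$ on $B_{3/4}$ as $r\searrow0$. Thus $Du=\zeta\Leb$ there.
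\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eps_{m}=\eps_{*}^{2}$. Assume \eqref{small} with $B=B_{1}$, put $z_{0}=(Du)_{B}$, and let $\eps\in(0,\eps_{*}]$ be any number with $\Phi(0,1,z_{0})\leq\eps^{2}$. Then Proposition~\ref{prop:holder} applies. For a unit vector $e$ and $0<h<\frac1{16}$ define, on $B_{11/16}$,
\[
q_{h}=\frac{u(\cdot+he)-u}{h}-z_{0}e,\qquad
A_{h}=\int_{0}^{1}F''\bigl((1-t)\nabla u+t\nabla u(\cdot+he)\bigr)\dd t .
\]
We have $|q_{h}|\leq c\eps$, and $\di(A_{h}\nabla q_{h})=0$ by \eqref{EL}. The coefficients $A_{h}$ satisfy \eqref{LH} and are bounded in $\CC^{0,\beta}$, uniformly in $h$ and $e$. Lemma~\ref{lem:schauder} gives $|\nabla q_{h}|\leq c\eps$ on $B_{5/8}$. As $h$ and $e$ are arbitrary, $\nabla u$ is Lipschitz on $B_{5/8}$ with constant $c\eps$.

By (H0) the $A_{h}$ are then uniformly Lipschitz on $B_{9/16}$. A second application of Lemma~\ref{lem:schauder}, now with any exponent $\alpha\in(0,1)$, gives $\|\nabla q_{h}\|_{\CC^{0,\alpha}(B_{1/2})}\leq c_{\alpha}\eps$. Letting $h\searrow0$, we conclude by the Arzel\`a--Ascoli theorem that $u$ is $\CC^{2,\alpha}$ on $B_{1/2}$ and
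\[
\|\nabla^{2}u\|_{\CC^{0,\alpha}(B_{1/2})}\leq c_{\alpha}\eps .
\]
Letting $\eps^{2}$ decrease to $\Phi(0,1,z_{0})$ and scaling back, we obtain \eqref{est}.

For the last assertion, the differentiation theorem for measures gives $\fint_{B_{r}(x)}|Du-\nabla u(x)|\to0$ as $r\searrow0$ for almost every $x\in\Omega$. Since $E\leq|\cdot|$, all small balls centred at such a point satisfy \eqref{small} with $m=|\nabla u(x)|+1$. We may therefore take for $\Omega_{u}$ the union of the balls $B_{r/2}(x_{0})$ for which $B_{r}(x_{0})\subset\Omega$ satisfies \eqref{small} with some $m$.
\end{proof}

\section{Extensions}\label{sec:ext}

The argument in \cite{GK} requires $F''$ to be locally H\"older continuous with an exponent greater than $1-\frac1n$; see Remark 1.2 there. It is now known that $\CC^{2}$ integrands suffice for partial $\CC^{1,\alpha}$ regularity; see \cite{ILR} and the comments in \cite[Section 2]{GK2}. Our proof covers this case with little change.

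\begin{theorem}\label{thm:ext}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(a)] If $F\in\CC^{2}(\M)$, then for each $m>0$ there is an $\eps_{m}>0$ such that every minimizer satisfying \eqref{small} is $\CC^{1,\alpha}_{\loc}$ on $B_{r/2}(x_{0})$ for all $\alpha\in(0,1)$.
\item[(b)] If $F\in\CC^{2,\gamma}_{\loc}(\M)$ for some $\gamma\in(0,1)$, then the conclusions of Theorem~\ref{thm:main} hold for $\alpha=\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Up to Proposition~\ref{prop:holder}, the Lipschitz continuity of $F''$ entered only through the second inequality in \eqref{upper}, and this served only to prove the first bound in \eqref{error}. If $F''$ is merely continuous, we still have for every $\kappa>0$ and $|z|\leq m+2$ that
\[
|F''(z)y-F_{z}'(y)|\leq\kappa|y|+C_{\kappa}E(y).
\]
Indeed, the first term suffices for small $|y|$ by uniform continuity, and the second for all other $y$. Enlarging $C_{\kappa}$, we get $|f|(B_{1})\leq c\kappa\eps+C_{\kappa}\eps^{2}$. Take $\kappa=\delta^{n+1}$ and require in addition that $C_{\kappa}\eps\leq\kappa$. Then \eqref{error} holds as before, and so do Propositions~\ref{prop:decay} and~\ref{prop:holder}.

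For (b), the proof of Theorem~\ref{thm:main} now goes through if Lemma~\ref{lem:schauder} is applied first with the exponent $\beta\gamma$ and then with the exponent $\gamma$.

For (a), fix $\alpha$. Take $\delta=\sigma^{n+4}$ and use the exponent $(1+\alpha)/2$ in \eqref{smooth}. The right-hand side of \eqref{decay} becomes $c\sigma^{1+\alpha}\eps^{2}$, which is at most $(\sigma^{\alpha}\eps)^{2}$ for small $\sigma$. Iterating with the factor $\sigma^{\alpha}\leq\frac12$ in place of $\frac12$ gives Proposition~\ref{prop:holder} with $\beta=\alpha$, under a threshold that depends on $\alpha$. We already know that $\nabla u$ is continuous and bounded by $m+1$ on $B_{r/2}(x_{0})$. So this threshold, taken for $m+1$, is met on a small ball around each point of $B_{r/2}(x_{0})$.
\end{proof}

\end{document}
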